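# Sheaf homology of hyperplane arrangements with coefficients in arbitrary Weyl functors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Everitt and Turner showed that the reduced homology of the intersection lattice of an essential hyperplane arrangement, with coefficients in an exterior power of the natural sheaf, lies in one degree, and they computed its dimension. We extend this to all Weyl functors, over every field. For every essential arrangement we confine the homology to a strip of degrees, which is a single degree for exterior powers. The strip collapses to a single degree for any Weyl functor once the normals of the arrangement lie on no hypersurface of an explicit degree. The dimension is then given by the characteristic polynomial. In characteristic zero, exterior powers are the only Weyl functors for which no extra hypothesis is needed.

## 1. Introduction

Let $A$ be a finite set of linear hyperplanes in an $r$-dimensional space $V$ over a field $k$. Choose normals $\alpha_H\in V^*$ with $H=\ker\alpha_H$. Let $L$ be the lattice of flats, ordered by reverse inclusion, with minimum $\mathbf 0=V$. Put $\mu(X)=\mu_L(\mathbf 0,X)$ and $\chi(t)=\sum_X\mu(X)t^{\dim X}$. The arrangement is *essential* if its normals span $V^*$.

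A sheaf $G$ on $L$ assigns a vector space $G(X)$ to each flat and, functorially, a map $G(Y)\to G(X)$ to each inclusion $Y\subseteq X$. The *natural sheaf* is $F(X)=X$. Order $A$, put $X_J=\bigcap_{H\in J}H$, and let $H_i(A;G)$ be the homology of
$$C_i(A;G)=\bigoplus_{J\subseteq A,\ |J|=i}G(X_J)$$
with the simplicial differential. This is the cellular homology of the Boolean cover of $L$, and it determines the sheaf homology. By [ET2, §§3.2, 3.4], $H_i(L\setminus\mathbf 0;G)\cong H_{i+1}(A;G)$ for $i\ge1$, and there is an exact sequence
$$0\to H_1(A;G)\to H_0(L\setminus\mathbf 0;G)\to G(V)\to H_0(A;G)\to0. \tag{1}$$

### Previous results

Lusztig [Lu] computed the homology of $F$ for the arrangement of all hyperplanes over a finite field. For that arrangement, Meshulam and Zerbib [MZ] computed the dimensions for the exterior powers $\Lambda^jF$, coefficient systems going back to Lusztig and Dupont. Everitt and Turner treated $F$ on arbitrary arrangements [ET1], and then proved the following.

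**Theorem** ([ET2, Theorems 8 and 9]). *If $A$ is essential and $r\geq2$, then $H_i(A;\Lambda^jF)=0$ for $i\ne r-j$, and $\dim H_{r-j}(A;\Lambda^jF)=(-1)^{r-j}\chi^{(j)}(1)/j!$.*

They also treat non-essential arrangements over subfields of $\mathbb C$. Liu [Li] has since computed the homology of a different sheaf, built from Orlik–Solomon algebras. To my knowledge, the theorem above is the most general previous calculation for polynomial functors of $F$.

### New results

Let $\lambda$ be a partition with $\ell$ nonzero parts and largest part $\lambda_1$. Let $W_\lambda$ be its Weyl functor. Thus $W_{(1^j)}=\Lambda^j$, and $W_{(a)}=\Gamma^a$ is the divided power, dual to forms of degree $a$. In characteristic zero $W_\lambda$ is the usual Schur functor.

We allow a further twist. Let $\Theta$ be any functor, not necessarily additive, from finite-dimensional $k$-spaces to themselves, and put
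$$G_{\lambda,\Theta}(X)=W_\lambda(X)\otimes\Theta(V/X).$$
The constant functor $\Theta=k$ gives $W_\lambda F$.

Call $A$ **$D$-dense** if no nonzero form of degree $D$ on $V^*$ vanishes at all the normals. So $1$-dense means essential, and $D$-dense implies $(D-1)$-dense. Any arrangement containing $\binom{D+r-1}{r-1}$ sufficiently general hyperplanes is $D$-dense. Put
$$d(\lambda,i)=\begin{cases}\lambda_1+i&\text{if }\operatorname{char}k=0,\\ (i+1)\lambda_1&\text{if }\operatorname{char}k>0.\end{cases}$$

**Theorem 1 (vanishing).** *Let $A$ be essential, over any field.*

*(a) $H_i(A;G_{\lambda,\Theta})=0$ unless $r-|\lambda|\le i\le r-\ell$.*

*(b) If $0\le i<r-\ell$ and $A$ is $d(\lambda,i)$-dense, then $H_i(A;G_{\lambda,\Theta})=0$.*

**Theorem 2 (calculation).** *Let $A$ be essential and $\ell\le r$. Suppose that $\lambda_1\le1$, or that $\ell=r$, or that $A$ is $d(\lambda,r-\ell-1)$-dense. Then $H_*(A;G_{\lambda,\Theta})$ is concentrated in degree $r-\ell$, where its dimension is*
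$$(-1)^{r-\ell}\sum_{X\in L}\mu(X)\,\dim W_\lambda(X)\,\dim\Theta(V/X).$$
*In particular,*
$$\dim H_{r-\ell}(A;W_\lambda F)=(-1)^{r-\ell}\sum_{j=\ell}^{|\lambda|}t_j(\lambda)\,\frac{\chi^{(j)}(1)}{j!}, \tag{2}$$
*where $t_j(\lambda)$ counts the semistandard tableaux of shape $\lambda$ whose set of entries is exactly $\{1,\dots,j\}$.*

The Everitt–Turner theorem is the case $\lambda=(1^j)$, $\Theta=k$. For $1\le\ell\le r-2$, Theorem 2 and (1) show that $H_*(L\setminus\mathbf0;W_\lambda F)$ is $W_\lambda V$ in degree $0$, has dimension (2) in degree $r-\ell-1$, and vanishes otherwise. Lusztig's theorem extends as well.

**Corollary 3.** *Let $1\le\ell\le r-2$. Suppose $k$ is infinite, or $k=\mathbb F_q$ with $q\ge(r-\ell)\lambda_1$. The homology of the poset of proper nonzero subspaces of $k^r$ with coefficients in $W_\lambda F$ is $W_\lambda(k^r)$ in degree $0$ and vanishes outside degrees $0$ and $r-\ell-1$. Over $\mathbb F_q$, its dimension in degree $r-\ell-1$ is*
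$$\sum_{n=\ell}^r(-1)^{n-\ell}q^{\binom{r-n}2}\binom rn_q\dim W_\lambda(k^n).$$

The last theorem shows why a hypothesis on the position of the normals is needed.

**Theorem 4 (sharpness).** *Let $a\ge2$.*

*(a) Over $\mathbb Q$ there is an $(a-1)$-dense arrangement with $r=2$ and $H_0(A;\Gamma^aF)\ne0$, and an $a$-dense arrangement with $r=3$ and $H_1(A;\Gamma^aF)\ne0$.*

*(b) If $q=2a-2$ is a power of $2$, then the arrangement of all planes in $\mathbb F_q^3$ is $(2a-2)$-dense and has $H_1(A;\Gamma^aF)\neq0$.*

*(c) For every $\lambda$ with $\lambda_1\ge2$ there are two essential arrangements over $\mathbb Q$ with isomorphic lattices for which $H_*(A;W_\lambda F)$ has different dimensions. For one of them it is nonzero in two degrees.*

Thus $\lambda_1+i$ is optimal for $i=0,1$, and it is not a valid bound in all characteristics. I do not claim optimality for $i\ge2$.

The main work is Theorem 1(b). Deleting hyperplanes destroys density, so deletion–restriction does not suffice. Instead, §3 realises a cochain complex of $A$ as a retract of a complex of equivariant cochains for a parabolic subgroup of $GL_r$. There the hyperplanes can be compared, one at a time, with a variable hyperplane.

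## 2. Proof of Theorem 1(a)

Let $C^{\rm ind}_m(A;G)=\bigoplus G(H_1\cap\dots\cap H_m)$, summed over ordered $m$-tuples with linearly independent normals. Give it the differential that takes the alternating sum of omissions.

**Lemma 5.** *The natural map $C^{\rm ind}(A;G)\to C(A;G)$ is surjective on homology.*

*Proof.* This is Whitney's broken circuit cancellation at chain level; compare [CS]. For $J\subseteq A$, let $e(J)$ be the least $H\in A$ containing $\bigcap\{H'\in J:H'>H\}$, with $e(J)=\infty$ if there is none. Removing an element from $J$ does not decrease $e(J)$, so $e$ filters $C(A;G)$.

If $e(J)=H$, then adding or removing $H$ changes neither $e(J)$ nor $X_J$. The corresponding subquotient is therefore the cone of an isomorphism. Hence the sets with $e(J)=\infty$ span a subcomplex whose inclusion is a quasi-isomorphism. These sets are independent, so listing them in increasing order factors the inclusion through $C^{\rm ind}$. ∎

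Since $W_\lambda X=0$ when $\dim X<\ell$, Lemma 5 gives the vanishing for $i>r-\ell$.

For the lower bound, allow $A$ to be any finite list of linear forms spanning $V^*$, with zeros and repetitions permitted. The definition of $C(A;G_{\lambda,\Theta})$ still makes sense. We induct on the length of the list, for all $V$ and $\Theta$ at once. If the list contains zero, the complex is the cone of an isomorphism. So assume it does not.

*Suppose the list is a basis.* Let $\pi_j$ be the projection of $V$ that sets the $j$-th coordinate to zero. The commuting idempotents $W_\lambda(\pi_j)$ give a decomposition $W_\lambda V=\bigoplus_{M\subseteq[r]}W^M$, where $W_\lambda(\pi_j)$ is zero on $W^M$ for $j\in M$ and the identity otherwise. The space $W^M$ is the sum of the weight spaces with support $M$, so it vanishes if $|M|>|\lambda|$. Decompose $\Theta V=\bigoplus_N\Theta^N$ in the same way. Then
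$$W_\lambda(X_J)=\bigoplus_{M\cap J=\emptyset}W^M,\qquad \Theta(V/X_J)=\bigoplus_{N\subseteq J}\Theta^N,$$
and the structure maps are the evident inclusions and projections.

So the complex is a direct sum, over pairs $(M,N)$, of $W^M\otimes\Theta^N$ tensored with the complex spanned by the sets $J$ with $N\subseteq J\subseteq[r]\setminus M$. The latter is acyclic unless $N=[r]\setminus M$. In that case it lies in degree $r-|M|\ge r-|\lambda|$.

*Suppose the list is not a basis.* Remove a form $\alpha$ so that the remaining list $A'$ still spans. Let $A''$ be the restriction of $A'$ to $H=\ker\alpha$. A complement to $H$ gives $V/X\cong H/X\oplus k$, naturally in $X\subseteq H$. With $\Theta'=\Theta(-\oplus k)$ we get an exact sequence
$$H_i(A';G_{\lambda,\Theta})\to H_i(A;G_{\lambda,\Theta})\to H_{i-1}(A'';G_{\lambda,\Theta'}).$$
For $i<r-|\lambda|$ both outer terms vanish by induction. ∎

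## 3. Proof of Theorem 1(b) for $\Theta=k$

By part (a) we may assume $\lambda\neq\emptyset$. Homology and density are compatible with field extension, so we take $k$ algebraically closed. Put
$$a=\lambda_1,\qquad c=i+1\le r-\ell,\qquad D=d(\lambda,i).$$

We use the Lyndon–Hochschild–Serre (LHS) spectral sequence and the following standard facts about rational cohomology of algebraic groups.

* **(F1)** Restriction from a connected linear algebraic group to a Borel subgroup is an isomorphism on cohomology. If $P'\subseteq GL(E')$ is a block upper triangular parabolic, $\nu'$ is a partition defining a character of $P'$, and $M$ is a $GL(E')$-module, then
$$H^t(P',M\otimes k_{-\nu'})=\operatorname{Ext}^t_{GL(E')}(W_{\nu'}E',M).$$
Both statements follow from Kempf's vanishing theorem [J, II.4.5–4.7].
* **(F2)** If $\nu'$ has at most $\dim E'$ parts, then $\operatorname{Ext}^t_{GL(E')}(W_{\nu'}E',\operatorname{Sym}(E'\otimes X))$ vanishes for $t>0$ and has dimension $\dim W_{\nu'}X$ for $t=0$. This follows from the Cauchy filtration [ABW] and [J, II.4.13].
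* **(F3)** If a torus acts on $\mathbb G_a$ by the character $\beta$, the weights of $H^*(\mathbb G_a,k)$ have the form $-n\beta$ with $n\ge0$, and $n=0$ in degree zero. In characteristic zero only $n=0,1$ occur [J, I.4].

### 3.1. Complexes attached to words

Let $E=k^r$ and $E_j=\langle e_1,\dots,e_j\rangle$. Let $P\subseteq GL(E)$ be the stabiliser of the flag $E_c\subset E_{c+1}\subset\dots\subset E_r$. Set
$$\nu=(a-\lambda_r,\dots,a-\lambda_1).$$
All entries of $\nu$ lie between $0$ and $a$. The first $c$ entries equal $a$, because $c\le r-\ell$. So $\nu$ is a character of $P$.

Let $\Omega_m$ be the variety of $m$-tuples $(\xi_1,\dots,\xi_m)$ of independent lines in $E_c$. It is empty for $m>c$. For $m\le c$ it is $P/P_m$, where $P_m$ stabilises the base point $(ke_1,\dots,ke_m)$.

Let $S=\operatorname{Sym}V$, the ring of polynomial functions on $V^*$. A *word* is a sequence $w=Z_1\cdots Z_m$ of $\mathbb Z$-graded $S$-modules, and $|w|=m$ is its length. For a line $\xi$, put $Z(\xi)=\bigoplus_tZ_t\otimes\xi^{\otimes t}$. This is a module over $S(\xi)=\operatorname{Sym}(\xi\otimes V)$. Applying the formula
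$$\operatorname{Sym}(E\otimes V)\otimes_{S(\xi_1)\otimes\dots\otimes S(\xi_m)}\bigl(Z_1(\xi_1)\otimes\dots\otimes Z_m(\xi_m)\bigr)$$
to the tautological line bundles defines a $P$-equivariant quasi-coherent sheaf $\mathcal N(w)$ on $\Omega_m$.

Locally, generators of the $\xi_j$ extend to a basis of $E$. Hence $\mathcal N(w)$ is locally free, possibly of infinite rank, and is exact in each letter. Its fibre at the base point is
$$N(w)=Z_1\otimes\dots\otimes Z_m\otimes S^{\otimes(r-m)}.$$
The weights of the diagonal torus $T$ on $N(w)$ are the multidegrees.

Define
$$K(w)=R\Gamma_P\bigl(\Omega_m,\mathcal N(w)\otimes k_{-\nu}\bigr).$$
To have an actual complex, we use the total complex of Godement cochains on the simplicial scheme $P^\bullet\times\Omega_m$. This model lies in degrees $\ge0$, is exact in the sheaf, and is strictly functorial for equivariant maps. Since $\Omega_m$ is homogeneous,
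$$H^tK(w)=H^t\bigl(P_m,N(w)\otimes k_{-\nu}\bigr)\qquad(m\le c).$$
For $m>c$ we have $K(w)=0$.

Suppose $w'$ is obtained from $w$ by inserting the letter $S$. Then $\mathcal N(w')$ is the pullback of $\mathcal N(w)$ under the map that forgets the new line. This gives an *insertion map* $K(w)\to K(w')$.

**Lemma 6.** *The homotopy fibre of $K(w)\to K(w')$ has no cohomology in degrees less than $c-|w|$.*

*Proof.* We may assume $m=|w|\le c$. Pullback from $\Omega_m$ to $\Omega_m\times\mathbb P(E_c)$ is an isomorphism on cohomology. The variety $\Omega_{m+1}$ is open in this product. Its complement, where the new line lies in $\xi_1+\dots+\xi_m$, is empty or has codimension $c-m$.

Local cohomology of a locally free sheaf on a smooth variety vanishes below the codimension of the support. This argument applies on each level of the simplicial scheme, and totalising preserves the bound. ∎

**Lemma 7.** *If some letter $Z_j$ of $w$ is zero in all degrees $\le D$, then $H^tK(w)=0$ for $t\le i$.*

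*Proof.* We may assume $m=|w|\le c$. A Borel subgroup of $P_m$ is $T\ltimes U$, where $U$ has the roots $\epsilon_s-\epsilon_u$ with $s<u$ and $u>m$. The group $U$ has a $T$-stable central series whose quotients are its root groups. By LHS, $H^*(U,k)$ is a $T$-subquotient of the tensor product of their cohomologies.

Suppose $H^tK(w)\ne0$. As a $TU$-module, $N(w)$ is a union of finite-dimensional modules filtered by characters. By (F1) and (F3), it therefore has a weight
$$\gamma=\nu+\sum_\beta n_\beta\beta,\qquad n_\beta\ge0,$$
where $\beta$ runs over the roots of $U$ and at most $t$ of the $n_\beta$ are nonzero.

In characteristic zero each $n_\beta\le1$, so $\gamma_j\le a+t$.

In any characteristic, all entries of $\gamma$ are nonnegative. Indeed, $\gamma_s\ge\nu_s$ for $s\le m$ by the form of the roots, and $\gamma_s$ is a degree of $S$ for $s>m$. Form the graph on $[r]$ whose edges are the roots with $n_\beta\ne0$. The component of $j$ has at most $t+1$ vertices, and $\gamma$ and $\nu$ have the same sum over it. So $\gamma_j\le(t+1)a$.

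If $t\le i$, then $\gamma_j\le D$ in either case. This contradicts the hypothesis on $Z_j$. ∎

### 3.2. The induction

Let $B=\bigoplus_{H\in A}B_H$, where $B_H=k[t_H,t_H^{-1}]$ is the coordinate ring of the punctured line $k^*\alpha_H$. Let $I$ be the kernel of the restriction map $S\to B$. Put $\bar S=S/I$ and $\bar B=B/\bar S$. Density says precisely that $I$ is zero in degrees $\le D$.

For a word $w$ and $0\le s\le n$, define
$$\delta^s:K(wB^n)\to K(wB^{n+1})$$
by inserting $S$ in position $|w|+s+1$ and then applying $S\to B$. These maps satisfy the coface identities. Let $\mathcal C_w$ be the total complex of
$$K(w)\to K(wB)\to K(wB^2)\to\cdots,$$
with horizontal differential $\delta=\sum_s(-1)^s\delta^s$ and with $K(wB^n)$ in column $n$. It is exact in each letter of $w$.

**Proposition 8.** *For every word $w$, $H^j(\mathcal C_w)=0$ for $j<c-|w|$.*

*Proof.* We use descending induction on $|w|$. The statement is trivial for $|w|\ge c$, since $\mathcal C_w$ lies in nonnegative degrees. Let $j<c-|w|$ and consider
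$$\mathcal C_w\to\mathcal C_{wS}\to\mathcal C_{w\bar S}\to\mathcal C_{wB}, \tag{3}$$
where the first map inserts $S$ immediately after $w$. Each of these maps is injective on $H^j$:

1. By Lemma 6, the fibre of the first map in column $n$ has cohomology only in degrees $\ge c-|w|-n$. So the total fibre has cohomology only in degrees $\ge c-|w|$.
2. The second map is surjective with kernel $\mathcal C_{wI}$. Since $j\le i$, Lemma 7 gives $H^j(\mathcal C_{wI})=0$.
3. The third map is injective with cokernel $\mathcal C_{w\bar B}$. By induction, $H^{j-1}(\mathcal C_{w\bar B})=0$.

On the other hand, the composite (3) is null-homotopic. In column $n$ it is $\delta^0$. Column $n$ of $\mathcal C_{wB}$ equals column $n+1$ of $\mathcal C_w$, and the horizontal differential of $\mathcal C_{wB}$ is
$$\delta'=\sum_{s\ge1}(-1)^{s-1}\delta^s=\delta^0-\delta.$$
Let $h$ be the identity map from column $n+1$ of $\mathcal C_w$ to column $n$ of $\mathcal C_{wB}$, and zero on column $0$. It commutes with the vertical differentials, and $h\delta+\delta'h=\delta^0$.

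So (3) is both injective and zero on $H^j$. ∎

### 3.3. Comparison with the arrangement

Column $m$ of $\mathcal C_\emptyset$ is the direct sum of the complexes $K_{\mathbf H}=K(B_{H_1}\cdots B_{H_m})$, over all tuples $\mathbf H=(H_1,\dots,H_m)\in A^m$. Assume $m\le c$. The sheaf $\mathcal N(B_{H_1}\cdots B_{H_m})$ is the direct image of the structure sheaf of the smooth irreducible variety
$$\mathcal Y_{\mathbf H}=\{(\Phi,\xi)\in\operatorname{Hom}(E,V^*)\times\Omega_m:\ \Phi(\xi_j)=k\alpha_{H_j}\text{ for all }j\}.$$
Thus $H^0K_{\mathbf H}$ consists of the regular functions $f$ on $\mathcal Y_{\mathbf H}$ satisfying
$$f(\Phi g,g^{-1}\xi)=\nu(g)f(\Phi,\xi)\qquad(g\in P). \tag{4}$$
The cofaces act by pulling back functions.

**Lemma 9.** *Let $\mathbf H$ be independent, and put $X=H_1\cap\dots\cap H_m$.*

*(i) $H^tK_{\mathbf H}=0$ for $t>0$.*

*(ii) There are isomorphisms $H^0K_{\mathbf H}\cong(W_\lambda X)^*$ under which the cofaces between independent tuples are the restriction maps.*

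*(iii) Every coface from $H^0K_{\mathbf H}$ to a dependent tuple is zero.*

*Proof.* (i) The fibre $Y$ of $\mathcal Y_{\mathbf H}$ over the base point consists of the maps $\Phi$ with $\Phi(e_j)=t_j\alpha_{H_j}$ and $t_j\ne0$ for $j\le m$. Put $E'=E/E_m$. The homomorphism $P_m\to GL(E')$ has image a parabolic $P'$ and kernel
$$R=(k^*)^m\ltimes\operatorname{Hom}(E',E_m).$$
Since the normals are independent, the map $Y\to\operatorname{Hom}(E',X^*)$ obtained by passing to quotients is a trivial $R$-torsor. So $k[Y]$ is $R$-acyclic, with invariants $\operatorname{Sym}(E'\otimes X)$.

Put $\nu'=(\nu_{m+1},\dots,\nu_r)$. The semi-invariant unit $(t_1\cdots t_m)^a$ identifies $k[Y]\otimes k_{-\nu}$ with $k[Y]\otimes k_{-\nu'}$. Now LHS and (F1) give
$$H^tK_{\mathbf H}\cong\operatorname{Ext}^t_{GL(E')}\bigl(W_{\nu'}E',\operatorname{Sym}(E'\otimes X)\bigr).$$
By (F2) this vanishes for $t>0$. The partition $\nu'$ is the complement of $\lambda$ in the $(\dim X)\times a$ rectangle, so (F2) also gives
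$$\dim H^0K_{\mathbf H}=\dim W_{\nu'}X=\dim W_\lambda X. \tag{5}$$

(ii) Consider the dense open subset of $\mathcal Y_{\mathbf H}$ where $\Phi$ is invertible. There $\Phi$ determines $\xi$, and the only condition on $\Phi$ is $\Phi(E_c)^\perp\subseteq X$. Setting $V_j=\Phi(E_{r-j})^\perp$ makes this open set a $P$-torsor over the variety $\mathrm{Fl}_X$ of flags
$$V_1\subset\dots\subset V_{r-c}\subseteq X,\qquad\dim V_j=j.$$

Fix a volume form on $V$. If $f$ satisfies (4), then $f/(\det\Phi)^a$ has weight $(-\lambda_r,\dots,-\lambda_1)$. It is therefore a section on $\mathrm{Fl}_X$ of
$$\mathcal L_\lambda=\bigotimes_j(V_j/V_{j-1})^{\otimes(-\lambda_j)}.$$
The Borel–Weil description of dual Weyl modules [J, II.2] gives $H^0(\mathrm{Fl}_X,\mathcal L_\lambda)=(W_\lambda X)^*$, naturally for inclusions of subspaces. We obtain an injection $H^0K_{\mathbf H}\to(W_\lambda X)^*$, which is bijective by (5). On these open sets a coface is simply restriction of a function of $\Phi$. So it corresponds to restriction of sections.

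(iii) Let $\mathbf H'$ be a dependent tuple obtained by inserting a hyperplane into $\mathbf H$. At any point of $\mathcal Y_{\mathbf H'}$, the map $\Phi$ sends independent lines of $E_c$ to dependent lines. So it kills some nonzero $u\in E_c$.

Let $(\Phi,\xi)$ be the image of this point in $\mathcal Y_{\mathbf H}$. Since $\mathbf H$ is independent, $u\notin\xi_1+\dots+\xi_m$. Choose a complement to $ku$ in $E_c$ containing all the $\xi_j$. For $s\in k^*$, let $g\in P$ multiply $u$ by $s$ and fix both this complement and $e_{c+1},\dots,e_r$. Then $g$ fixes $(\Phi,\xi)$, while $\nu(g)=s^a$. Since $a\ge1$, equation (4) forces $f(\Phi,\xi)=0$. ∎

We can now finish. By (iii), the spaces $H^0K_{\mathbf H}\subseteq K^0_{\mathbf H}$ for independent $\mathbf H$ span a subcomplex $\mathcal D\subseteq\mathcal C_\emptyset$. The complexes $K_{\mathbf H}$ for dependent $\mathbf H$ span another subcomplex $\mathcal C^{\rm dep}$. By (i), the composite
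$$\mathcal D\to\mathcal C_\emptyset\to\mathcal C_\emptyset/\mathcal C^{\rm dep}$$
is a quasi-isomorphism. So $H^i(\mathcal D)$ injects into $H^i(\mathcal C_\emptyset)$, which is zero by Proposition 8.

By (ii), $\mathcal D$ agrees with the dual of $C^{\rm ind}(A;W_\lambda F)$ in degrees $\le c=i+1$. Hence $H_i(C^{\rm ind}(A;W_\lambda F))=0$, and Lemma 5 gives $H_i(A;W_\lambda F)=0$. ∎

## 4. Completion of the proofs

**Theorem 1(b) for arbitrary $\Theta$.** For a flat $Y$, let $A^Y$ be the arrangement induced in $Y$. It inherits $D$-density for $D\geq1$, because an element of $\operatorname{Sym}^DY\subseteq\operatorname{Sym}^DV$ that vanishes at every $\alpha_H|_Y$ vanishes at every $\alpha_H$.

The indecomposable projective sheaves on $L$ are the $\Pi_Z$, for $Z\in L$. Here $\Pi_Z(X)=k$ if $X\supseteq Z$, and $\Pi_Z(X)=0$ otherwise. The complex $C(A^Y;\Pi_Z)$ is $k$ in degree zero if $Z=Y$. Otherwise it is zero or the augmented chain complex of a nonempty simplex, so it is acyclic.

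Take a minimal projective resolution of $W_\lambda F$. By minimality, $H_0(A^Y;-)$ kills its differentials. So the multiplicity of $\Pi_Y$ in its $j$-th term is $\dim H_j(A^Y;W_\lambda F)$.

Tensor the resolution with $G_{\emptyset,\Theta}$ and apply $C(A;-)$. The complex $C(A;\Pi_Y\otimes G_{\emptyset,\Theta})$ is that of an essential arrangement in $V/Y$, formed by the hyperplanes containing $Y$. By Theorem 1(a), its homology lies in degree $r-\dim Y$.

Thus only pairs $(j,Y)$ with $j+r-\dim Y=i$ contribute to $H_i(A;G_{\lambda,\Theta})$. Such pairs satisfy $j\le i$ and $j<\dim Y-\ell$. Their multiplicities are zero by §3, applied to $A^Y$. ∎

**Theorem 2.** Theorem 1 gives the concentration. The dimension is then determined by the Euler characteristic, and $\sum_{J:X_J=X}(-1)^{|J|}=\mu(X)$. For (2), use
$$\dim W_\lambda(k^n)=\sum_jt_j(\lambda)\binom nj,\qquad \sum_X\mu(X)\binom{\dim X}j=\frac{\chi^{(j)}(1)}{j!}.\qquad∎$$

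**Corollary 3.** No nonzero form of degree at most $q$ vanishes on all of $\mathbb P^{r-1}(\mathbb F_q)$. So the full arrangement is $q$-dense, and Theorem 2 applies. A flat of dimension $n$ has $\mu=(-1)^{r-n}q^{\binom{r-n}2}$. The zero subspace does not affect the homology, since $W_\lambda(0)=0$.

Over an infinite field, every finite arrangement is contained in a finite $D$-dense one. The assertion follows because homology commutes with directed unions. ∎

**Non-essential arrangements.** Let $Z=\bigcap_{H\in A}H$ and choose a complement $V'$. Then $X=(X\cap V')\oplus Z$, naturally in the flat $X$, and the arrangement $A'$ induced in $V'$ is essential. If $\operatorname{char}k=0$ or $\lambda=(1^j)$, it follows that
$$H_i(A;W_\lambda F)\cong\bigoplus_{\kappa\subseteq\lambda}H_i(A';W_\kappa F)\otimes W_{\lambda/\kappa}(Z).$$
Theorems 1 and 2 apply to each summand. In particular, the non-essential formulas of [ET2] hold over every field.

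## 5. Proof of Theorem 4

The dual of $H_1(A;\Gamma^aF)$ has a concrete description. It is the space of families $(f_H)$ of degree $a$ forms on the hyperplanes that agree on pairwise intersections, modulo restrictions of forms on $V$.

### Part (a)

Any $a$ distinct lines in $\mathbb Q^2$ form an $(a-1)$-dense arrangement. It has $H_0\ne0$, since $\dim C_0=a+1$ and $\dim C_1=a$.

For the second example, take $a+2$ points $p_s$ on a smooth conic $\{Q=0\}\subset\mathbb P(V)=\mathbb P^2$. Let $A$ consist of the $\binom{a+2}2$ lines joining them. The element $\prod_{u\ne s,t}p_u\in\operatorname{Sym}^aV$ vanishes at every normal except that of the line $p_sp_t$. So evaluation $\operatorname{Sym}^aV\to\mathbb Q^A$ is onto. The two dimensions agree, so $A$ is $a$-dense.

Let $G$ be the product of the equations of the sides of the polygon $p_1\cdots p_{a+2}$. It vanishes doubly at each $p_s$. Hence $f_H=G|_H/Q|_H$ is a form of degree $a$ that vanishes at both points $p_s$ on $H$. Two lines of $A$ meet either at some $p_s$ or off the conic, so the $f_H$ agree on intersections.

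Suppose they were the restrictions of a form $f$. Then $G-fQ$ has degree $a+2$ and vanishes on more than $a+2$ lines. So $G=fQ$, which is impossible because $Q$ is irreducible. ∎

### Part (b)

The example is of a kind familiar from low-degree testing [FS]. Consider the function $(xyz)^{q/2}$ on $\mathbb F_q^3$. On a plane with coordinates $s,t$, it is a linear combination of
$$s^{3q/2},\quad s^qt^{q/2},\quad s^{q/2}t^q,\quad t^{3q/2}.$$
As functions these equal $s^a$, $st^{a-1}$, $s^{a-1}t$ and $t^a$. We obtain a compatible family of forms of degree $a$.

This family does not come from a form of degree $a$ on $V$. Indeed, the unique representative of our function with all exponents below $q$ is $(xyz)^{q/2}$, whose degree exceeds $a$. ∎

### Part (c)

We first treat $\Gamma^2\cong\operatorname{Sym}^2$. We use the Gale dual of the classical $K_{3,3}$ configuration, whose dependence on a conic is known in rigidity theory [BR] and in the study of formal arrangements [Y]. For a related failure of matroid invariance, see [AP].

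Choose $p_1,p_2,p_3,q_1,q_2,q_3\in\mathbb Q^3$, any three of them independent. Let $u_1,\dots,u_9$ be the vectors $p_s\wedge q_t$ in $N=\Lambda^2\mathbb Q^3$. The six triples obtained by fixing $s$ or fixing $t$ are coplanar.

There are no other coplanar triples if the six points are general, or if they are general on a smooth conic. Indeed, any other such triple would give three concurrent lines joining disjoint pairs of the points. Moving one point along the conic destroys this concurrence.

Let $A$ consist of the nine coordinate hyperplanes in the six-dimensional space $V=\ker(\mathbb Q^9\to N)$, where $e_s\mapsto u_s$. Its matroid is dual to that of the $u_s$, so it is the same for both choices of points. Let $\rho_1,\dots,\rho_6\in V$ be the linear relations of the six coplanar triples.

**Claim.** *Both $H_4(A;\operatorname{Sym}^2F)$ and $H_5(A;\operatorname{Sym}^2F)$ have dimension $6-\dim\langle\rho_1,\dots,\rho_6\rangle$.*

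For $K\subseteq[9]$, let $R_K$ and $N_K$ be the kernel and cokernel of $\mathbb Q^K\to N$. Thus $R_K=X_{[9]\setminus K}$. The Koszul complex
$$\operatorname{Sym}^2\mathbb Q^K\to\mathbb Q^K\otimes N\to\Lambda^2N$$
has cohomology $\operatorname{Sym}^2R_K$, $R_K\otimes N_K$ and $\Lambda^2N_K$ in degrees $0$, $1$ and $2$.

Sum over $K$, placed in horizontal cochain degree $|K|$, to get a double complex. Each row is a direct sum of cochain complexes of intervals $\{K:K\supseteq M\}$ with $|M|\le2$. So the total complex is acyclic. Taking vertical cohomology first gives a spectral sequence with the following rows.

* In row $0$, $E_2^{n,0}=H_{9-n}(A;\operatorname{Sym}^2F)$.
* In row $1$, only the coplanar triples contribute. The only term is $E_2^{3,1}\cong\mathbb Q^6$.
* Row $2$ is the injection $\Lambda^2N\to\bigoplus_s\Lambda^2(N/u_s)$. The coordinates $c_s=u_s\wedge\omega_s\in\Lambda^3N\cong\mathbb Q$ on its target identify its cokernel $E_2^{1,2}$ with $\mathbb Q^9/N^*=V^*$.

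Since the abutment is zero, $H_5$ is the kernel and $H_4$ is the cokernel of $d_2:V^*\to\mathbb Q^6$.

To compute the component of $d_2$ at a coplanar triple $\{1,2,3\}$, rescale so that $u_1+u_2+u_3=0$. Choose $z\in N$ outside their plane, and take $\omega_1=u_2\wedge z$ and $\omega_2=\omega_3=0$. Then $\omega_1$ lifts to $e_2\otimes z$ on $\{1,2\}$, and to $-(e_1+e_3)\otimes z$ on $\{1,3\}$. The difference of these lifts is $(e_1+e_2+e_3)\otimes z$, which generates $R_K\otimes N_K$.

Since $u_1\wedge u_2=u_2\wedge u_3=u_3\wedge u_1$, cyclic symmetry shows that this component of $d_2$ is a nonzero multiple of $c_1+c_2+c_3$. That is evaluation on the relation of the triple, and the claim follows.

A linear dependence among the $\rho_j$ amounts to a nonzero matrix $(x_{st})$ such that $\sum_tx_{st}\,p_s\wedge q_t=0$ for each $s$ and $\sum_sx_{st}\,p_s\wedge q_t=0$ for each $t$. Equivalently, the nonzero tensor $\sum x_{st}\,p_s\otimes q_t$ lies both in the span of the $p_s\otimes p_s$ and in the span of the $q_t\otimes q_t$. Such a tensor exists exactly when the six points lie on a conic. So $H_4$ and $H_5$ both vanish for the general choice, and both are nonzero for the choice on a conic.

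Finally, let $\lambda_1\ge2$ and put $n=|\lambda|-2$. Let $\tilde A$ be the product of $A$ with the coordinate arrangement in $\mathbb Q^n$. Decompose $W_\lambda(X\oplus\mathbb Q^n)$ by the weights of the diagonal torus of $\mathbb Q^n$. A weight with a zero entry contributes the cone of an isomorphism to $C(\tilde A;W_\lambda F)$. The remaining weights give
$$H_i(\tilde A;W_\lambda F)\cong\bigoplus_{|\kappa|\le2}H_i(A;W_\kappa F)^{\oplus m_\kappa},$$
where the $m_\kappa$ depend only on $\lambda$.

Here $m_{(2)}$ is the number of standard tableaux of shape $\lambda/(2)$, so it is positive. Every other $W_\kappa$ is an exterior power, and by Theorem 2 it contributes equally for our two choices of $A$. The two arrangements $\tilde A$ therefore have the required properties. ∎

## References

[ABW] K. Akin, D. Buchsbaum and J. Weyman, *Schur functors and Schur complexes*, Adv. Math. 44 (1982), 207–278.

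[AP] F. Ardila and A. Postnikov, *Two counterexamples for power ideals of hyperplane arrangements*, arXiv:1211.1368.

[BR] E. Bolker and B. Roth, *When is a bipartite graph a rigid framework?*, Pacific J. Math. 90 (1980), 27–44.

[CS] A. Chandler and R. Sazdanovic, *A broken circuit model for chromatic homology theories*, European J. Combin. (2022).

[ET1] B. Everitt and P. Turner, *Deletion-restriction for sheaf homology of graded atomic lattices*, Adv. Math. (2022), 108354; arXiv:1902.00399.

[ET2] B. Everitt and P. Turner, *Sheaf homology of hyperplane arrangements, Boolean covers and exterior powers*, Math. Z. (2022), 1451–1475; arXiv:1908.04500.

[FS] K. Friedl and M. Sudan, *Some improvements to total degree tests*, Proc. 3rd Israel Symposium on the Theory of Computing and Systems, 1995.

[J] J. C. Jantzen, *Representations of Algebraic Groups*, 2nd ed., Amer. Math. Soc., 2003.

[Li] Y. Liu, *Orlik–Solomon sheaf homology of geometric lattices*, arXiv:2607.08494.

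[Lu] G. Lusztig, *The Discrete Series of $GL_n$ over a Finite Field*, Ann. of Math. Studies 81, Princeton, 1974.

[MZ] R. Meshulam and S. Zerbib, *On Lusztig–Dupont homology of flag complexes*, J. Algebra 531 (2019), 83–101.

[Y] S. Yuzvinsky, *The first two obstructions to the freeness of arrangements*, Trans. Amer. Math. Soc. 335 (1993), 231–244.
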